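\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The spectrality of recurrent convolutions]{The spectrality of infinite convolutions generated by recurrent sequences of Hadamard triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the infinite convolution generated by a sequence of admissible pairs $(M_k,D_k)$, where $M_k\in M_n(\Z)$ and $D_k\subset\Z^n$. For a constant sequence, $\mu$ is self-affine, and it is spectral by the theorem of Dutkay, Haussermann and Lai. For other sequences this can fail. In this paper, we prove that $\mu$ is spectral whenever the sequence is recurrent, in every dimension and with no assumption on the zeros of its Fourier transform. In particular, every stationary random convolution of admissible pairs that converges absolutely is almost surely spectral. We also prove the common spectrum theorem of Dutkay and Lai without their restrictions on the dimension or the digits, and we extend the lattice tiling theorem of Lagarias and Wang. For arbitrary contracting sequences with bounded tails, we give a necessary and sufficient condition for all tails to have spectra in $\Z^n$.
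\end{abstract}

\maketitle

\section{\bf Introduction}

Write $e(t)=e^{2\pi it}$. A compactly supported Borel probability measure $\mu$ on $\R^n$ is a \emph{spectral measure}, with \emph{spectrum} $\Lambda$, if the functions $e(\la\lambda,x\ra)$, $\lambda\in\Lambda$, are an orthonormal basis of $L^2(\mu)$. The subject began with Fuglede \cite{Fu}. He conjectured that the normalized Lebesgue measure on a set is spectral exactly when the set tiles by translations, and he proved this for lattice spectra and lattice tilings. Tao \cite{Tao} found the first counterexample, and Zhang \cite{Zh} has recently given counterexamples to both directions in the plane. On the line, Prajapati's recent proof of the Coven--Meyerowitz conjecture \cite{Pr} implies that bounded tiles are spectral.

Jorgensen and Pedersen \cite{JP} discovered that a singular continuous measure can be spectral. Let $\delta_A$ be the uniform probability measure on a finite set $A$. Their example is a \emph{self-affine measure}
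$$
\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\cdots,
$$
where $M\in M_n(\Z)$ is expanding and $D\subset\Z^n$ is finite. Most later examples come from the following finite condition.

\begin{de}
Let $M\in M_n(\Z)$ be nonsingular and let $D\subset\Z^n$ be finite and nonempty. The pair $(M,D)$ is admissible if there is $S\subset\Z^n$ with $|S|=|D|$ for which
$$
|D|^{-1/2}\big[e(\la M^{-1}d,s\ra)\big]_{d\in D,\,s\in S}
$$
is a unitary matrix. Then $(M,D,S)$ is called a Hadamard triple.
\end{de}

The central existence theorem is due to {\L}aba and Wang \cite{LaW} for $n=1$, and to Dutkay, Haussermann and Lai in general.

\begin{thm}\cite{DHL}\label{DHL}
If $M$ is expanding and $(M,D)$ is admissible, then $\mu_{M,D}$ is spectral.
\end{thm}

Admissible pairs come in large families. Liu and Wang \cite{LW} showed that conjugation in $GL_n(p)$ preserves admissibility when the zeros of the mask polynomial lie in $p^{-1}\Z^n$. They also considered $D=\{0,\alpha,\beta\}\subset\Z^2$ with $B=[\alpha,\beta]$ invertible modulo $3$. For these digit sets they proved that spectrality of $\mu_{M,D}$ and admissibility of $(M,D)$ are both equivalent to
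\begin{equation}\label{cong}
(B^{-1}MB)^*(1,-1)^t\equiv0\pmod 3.
\end{equation}

One may ask whether Theorem \ref{DHL} survives when different admissible pairs are used at different scales. Given a sequence $(M_k,D_k)_{k\ge1}$, put $P_0=I$, $P_k=M_k\cdots M_1$ and
$$
\rho_k=\sum_{j>k}\max_{d\in D_j}|P_kP_j^{-1}d|.
$$
When $\rho_0<\infty$, we define the \emph{infinite convolution} $\mu$ and its \emph{tails} $\nu_k$ by
\begin{equation}\label{mu}
\mu=\nu_0,\qquad \nu_k=\delta_{P_kP_{k+1}^{-1}D_{k+1}}*\delta_{P_kP_{k+2}^{-1}D_{k+2}}*\cdots.
\end{equation}
Thus $\nu_k$ is generated by the shifted sequence and is supported in the ball of radius $\rho_k$.

The spectrality of these measures was first studied by Strichartz \cite{St}; see also \cite{AFL,AH,DL,LMW1,LMW2,LiW}. Admissibility alone is not enough (Example \ref{ex2}). The general criteria in the literature add a lower bound on the Fourier transforms of the tails, usually called equi-positivity. It is typically obtained by assuming that the \emph{periodic zero set}
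$$
\{\xi:\hat\nu(\xi+m)=0\ \text{ for all }m\in\Z^n\}
$$
of a weak limit $\nu$ of the tails is empty. On the line this set is well understood, and Li, Miao and Wang \cite{LMW2} proved that almost all random convolutions of finitely many admissible pairs are spectral. For $n\ge2$ it can contain whole lines (Example \ref{ex1}). The proof of Theorem \ref{DHL} handles that case with a theorem of Cerveau, Conze and Raugi \cite{CCR}, which concerns the iteration of a single matrix.

We remove all assumptions on zeros, in every dimension, for the following class of sequences.

\begin{de}\label{rec}
The sequence $(M_k,D_k)$ is recurrent if $\rho_0<\infty$ and, for every $r\ge1$, there is $k\ge r$ such that
$$
(M_{k+j},D_{k+j})=(M_j,D_j)\quad(1\le j\le r)\qquad\text{and}\qquad\rho_k<\rho_0+1/r.
$$
\end{de}

Call a finite family of pairs \emph{contracting} if there are $C>0$ and $\theta<1$ such that every product of $k$ of the matrices $M^{-1}$ has norm at most $C\theta^k$. For a sequence in such a family the conditions on $\rho_k$ are automatic, and recurrence only means that each initial block occurs infinitely often. This holds for periodic sequences, for every sequence in a minimal subshift, and for a dense $G_\delta$ set of sequences.

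Our main result is the following.

\begin{thm}\label{main}
Let $(M_k,D_k)$ be a recurrent sequence of admissible pairs in $\R^n$, and let $\mu$ be given by \eqref{mu}.

(i) The measure $\mu$ is spectral, and it has a spectrum in $q^{-1}\Z^n$ for some integer $q\ge1$.

(ii) If moreover $|D_k|=|\det M_k|$ for all $k$ and $\|P_k^{-1}\|\to0$, then $\mu$ is the normalized Lebesgue measure on its support, and the support tiles $\R^n$ by a lattice.
\end{thm}

The matrices need not commute, need not be expanding, and need not come from a finite set. For a constant sequence, (i) gives Theorem \ref{DHL} and (ii) gives the lattice tiling theorem of Lagarias and Wang \cite{LgW}. We use neither of these in the proof. Poincar\'e recurrence then yields the theorem for random convolutions, without independence or moment conditions.

\begin{cor}\label{stat}
Let $(M_k,D_k)$ be a stationary random sequence of admissible pairs in $\R^n$ with $\rho_0<\infty$ almost surely. Then $\mu$ is almost surely spectral.
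\end{cor}

When only the digits are random, one spectrum serves for almost all outcomes. Dutkay and Lai \cite{DL} proved the next statement when $n=1$, and when every $D(i)$ is a complete residue system. As far as we know, the general case has remained open.

\begin{thm}\label{common}
Let $M\in M_n(\Z)$ be expanding, and let $(M,D(i),S)$, $1\le i\le m$, be Hadamard triples. Let $\omega_1,\omega_2,\dots$ be independent and identically distributed in $\{1,\dots,m\}$. Then there is a single set $\Lambda$ which is almost surely a spectrum of $\delta_{M^{-1}D(\omega_1)}*\delta_{M^{-2}D(\omega_2)}*\cdots$.
\end{thm}

Without recurrence, we can still replace equi-positivity by a geometric condition which is necessary and sufficient for integer spectra. It is an analogue of Fuglede's lattice theorem that applies to singular measures.

\begin{thm}\label{pack}
Let $(M_k,D_k)$ be any sequence of admissible pairs with $\|P_k^{-1}\|\to0$ and $\liminf\rho_k<\infty$. Then the following statements are equivalent:

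(i) every $\nu_k$, $k\ge0$, has a spectrum in $\Z^n$;

(ii) $\nu_k$ and $\nu_k(\cdot+t)$ are mutually singular for all $k\ge0$ and $t\in\Z^n\setminus\{0\}$.
\end{thm}

For many families, our arguments apply to every sequence.

\begin{cor}\label{prime}
Let $\mathcal F$ be a finite contracting family of admissible pairs. Suppose that, for each $(M,D)\in\mathcal F$, the number $|D|$ is a prime smaller than $|\det M|$ and $D-D$ spans $\R^n$. Then every sequence in $\mathcal F$ generates a measure with a spectrum in $\Z^n$.
\end{cor}

This covers finite contracting families of the generalized Sierpinski pairs of \cite{LW} that satisfy \eqref{cong} and $|\det M|>3$. We do not address the converse question of when spectrality forces admissibility.

The plan of splitting the digits along a rational subspace and using induction on the dimension comes from \cite{LgW,DHL}. We add two ingredients. First, we find the subspace without iterating a matrix, by means of Evertse's bound for linear equations in roots of unity \cite{Ev}. Second, we run the induction over convolutions with random digit sets, a class which is closed under passing to fibers.

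The paper is arranged as follows. Section 2 contains a completeness criterion and the structure of periodic zero sets. In Section 3 we prove Theorem \ref{main}, Corollary \ref{stat} and Theorem \ref{common}. In Section 4 we prove Theorem \ref{pack} and Corollary \ref{prime}, and give two examples.

\section{\bf Preliminaries}

A subspace of $\R^n$ is \emph{rational} if it is spanned by vectors in $\Q^n$. Throughout, $E$ is a rational subspace, and orthogonal complements and adjoints are taken in $E$. By a \emph{lattice} in $E$ we mean a discrete subgroup $\G\subset E\cap\Q^n$ that spans $E$. Its dual lattice is $\G^\vee=\{\xi\in E:\la\xi,\G\ra\subset\Z\}$.

Let $W\subset E$ be rational, let $V=W^\perp$, and let $\pi$ be the orthogonal projection onto $V$. Then $\G\cap W$ and $\pi\G$ are lattices in $W$ and $V$, and
\begin{equation}\label{dual}
(\pi\G)^\vee=\G^\vee\cap V,\qquad\{\xi\in E:\la\xi,\G\cap W\ra\subset\Z\}=V+\G^\vee.
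\end{equation}
We write $m_A(\xi)=|A|^{-1}\sum_{a\in A}e(\la a,\xi\ra)$ for the mask polynomial of $A$, and $\cZ(f)$ for the zero set of $f$.

Our random sets take finitely many \emph{values}, each a nonempty finite set which has positive probability. For a random set $A$, let $\|A\|$ be the largest length of a vector in any of its values.

\begin{de}
A tower in $E$ consists of lattices $\G_0\subset\G_1\subset\cdots$ in $E$ and independent random sets $A_k\subset\G_k$, $k\ge1$, such that

(a) $\Sigma:=\sum_k\|A_k\|<\infty$;

(b) for each $k$ there is a non-random set $L_k\subset\G_{k-1}^\vee$ which is a spectrum of $\delta_A$ for every value $A$ of $A_k$.
\end{de}

We always translate $L_k$ so that $0\in L_k$. By (b), the elements of a value of $A_k$ are pairwise incongruent modulo $\G_{k-1}$. The tower is \emph{complete} if, for all $k$, every value of $A_k$ is a complete residue system of $\G_k/\G_{k-1}$. For such values (b) is automatic, with $L_k$ any complete residue system of $\G_{k-1}^\vee/\G_k^\vee$.

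A sequence of Hadamard triples $(M_k,D_k,S_k)$ with $\rho_0<\infty$ gives the non-random tower
\begin{equation}\label{tower}
E=\R^n,\qquad\G_k=P_k^{-1}\Z^n,\qquad A_k=P_k^{-1}D_k,\qquad L_k=P_{k-1}^*S_k.
\end{equation}

For an outcome $\mathbf A=(A_k)$, give $\Omega_{\mathbf A}=\prod_kA_k$ the product of the uniform measures, and put $e_\lambda(\mathbf d)=e(\la\lambda,\sum_kd_k\ra)$ for $\mathbf d=(d_k)\in\Omega_{\mathbf A}$. A non-random set $\Lambda\subset E$ is a \emph{spectrum of the tower} if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\Omega_{\mathbf A})$ for almost every $\mathbf A$. Since the law of $\sum_kd_k$ is $\delta_{A_1}*\delta_{A_2}*\cdots$, the set $\Lambda$ is then almost surely a spectrum of this measure.

Define
$$
u_k=\EE|m_{A_k}|^2,\qquad F_k=\prod_{j>k}u_j,\qquad\cZ_k=\{\xi\in E:F_k=0\text{ on }\xi+\G_k^\vee\}.
$$
The function $u_k$ is a $\G_k^\vee$-periodic trigonometric polynomial. The function $F_k$ is the Fourier transform of a probability measure in the ball of radius $2\sum_{j>k}\|A_j\|$. Hence it is continuous, $0\notin\cZ_k$, and
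\begin{equation}\label{near1}
0\le1-F_k(\xi)\le4\pi|\xi|\sum_{j>k}\|A_j\|.
\end{equation}

For $j<k$, call $L\subset\G_j^\vee$ a \emph{$(j,k)$-spectrum} if $|L|=|L_{j+1}|\cdots|L_k|$ and $u_{j+1}\cdots u_k$ vanishes on $(L-L)\setminus\{0\}$. For every outcome, the functions $e(\la\ell,d_{j+1}+\dots+d_k\ra)$, $\ell\in L$, are then an orthonormal basis on $A_{j+1}\times\dots\times A_k$. Parseval's identity gives
\begin{equation}\label{qmf}
\sum_{\ell\in L}(u_{j+1}\cdots u_k)(\xi+\ell)=1,\qquad\xi\in E.
\end{equation}
By periodicity, $L$ remains a $(j,k)$-spectrum if we translate it by an element of $\G_j^\vee$, or change its elements separately by elements of $\G_k^\vee$. Also, if $L$ is an $(i,j)$-spectrum and each $L^\ell$ is a $(j,k)$-spectrum, then $\bigcup_{\ell\in L}(\ell+L^\ell)$ is an $(i,k)$-spectrum. In particular, $L_{j+1}+\dots+L_k$ is a $(j,k)$-spectrum containing $0$.

The next lemma is an averaged form of the completeness argument in \cite{St,DHeL,DHL,AFL}.

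\begin{lemma}\label{crit}
Suppose that one of the following holds for some $c>0$ and some infinite set $K\subset\mathbb N$.

(i) For all $j\ge0$ and $\xi\in E$, and all sufficiently large $k\in K$, there is a $(j,k)$-spectrum $L$ with $\sum_{\ell\in L}F_j(\xi+\ell)\ge c$.

(ii) For all $k\in K$, every coset of $\G_k^\vee$ contains a point where $F_k\ge c$.

Then the tower has a spectrum in $\G_0^\vee$.
\end{lemma}

\begin{proof}
Under (ii), change the elements of a $(j,k)$-spectrum so that $F_k(\xi+\ell)\ge c$. Then \eqref{qmf} gives (i). So we assume (i).

We construct increasing $(0,k_i)$-spectra $\Lambda_i$, starting with $k_1=1$ and $\Lambda_1=L_1$. Given $\Lambda_i$, use \eqref{near1} to choose $j_i>k_i$ with $F_{j_i}\ge1-2^{-i}$ on $\Lambda_i$. Put
$$
\Lambda_i'=\Lambda_i+L_{k_i+1}+\dots+L_{j_i}\supset\Lambda_i.
$$
Choose a large $k_{i+1}\in K$ and $(j_i,k_{i+1})$-spectra $L^\lambda$ such that
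$$
0\in L^\lambda\quad(\lambda\in\Lambda_i),\qquad\sum_{\ell\in L^\lambda}F_{j_i}(\lambda+\ell)\ge c\quad(\lambda\in\Lambda_i'\setminus\Lambda_i).
$$
Set $\Lambda_{i+1}=\bigcup_{\lambda\in\Lambda_i'}(\lambda+L^\lambda)$ and $\Lambda=\bigcup_i\Lambda_i$. Then $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal for every outcome.

Fix $a_1\in\G_1,\dots,a_r\in\G_r$, and let $\psi$ be the indicator function of $\{d_1=a_1,\dots,d_r=a_r\}$ in $\Omega_{\mathbf A}$. For $j\ge r$ put
$$
p(\lambda)=\EE|\la\psi,e_\lambda\ra|^2,\qquad p_j(\lambda)=\EE\big|\big\la\psi,e(\la\lambda,d_1+\dots+d_j\ra)\big\ra\big|^2.
$$
The function $p_j$ is $\G_j^\vee$-periodic, and $p=p_jF_j$ by independence. Let $s=\EE\|\psi\|^2$ and $s_i=\sum_{\lambda\in\Lambda_i}p(\lambda)\le s$. If $j_i\ge r$, then $\sum_{\lambda\in\Lambda_i'}p_{j_i}(\lambda)=s$, and therefore
$$
s_{i+1}\ge s_i+c\sum_{\lambda\in\Lambda_i'\setminus\Lambda_i}p_{j_i}(\lambda)\ge s_i+c\Big(s-\frac{s_i}{1-2^{-i}}\Big).
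$$
Hence $s_i\to s$. So Bessel's inequality for $\psi$ is an equality in expectation, and thus almost surely. There are countably many such $\psi$, and their span is dense in every $L^2(\Omega_{\mathbf A})$. The lemma follows.
\end{proof}

\begin{lemma}\label{inj}
Let $\Lambda$ be a spectrum of $\mu$, and let $H=\{t\in\R^n:\la t,\Lambda\ra\subset\Z\}$. Then $\mu$ is concentrated on a Borel set which meets each coset of $H$ at most once.
\end{lemma}

\begin{proof}
Expanding the coordinate functions in the basis, we find continuous $H$-periodic maps $g_i$ with $g_i(x)\to x$ for $\mu$-almost every $x$. Take the set of all $x$ for which $g_i(x)\to x$.
\end{proof}

To study $\cZ_k$ we need the following theorem of Evertse. The essential point is that the bound does not depend on the coefficients.

\begin{lemma}\cite{Ev}\label{ev}
Let $c_1,\dots,c_m$ be nonzero complex numbers. The equation $c_1\zeta_1+\dots+c_m\zeta_m=1$ has at most $(m+1)^{3(m+1)^2}$ solutions in roots of unity for which no nonempty subsum of the left side vanishes.
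\end{lemma}

\begin{lemma}\label{count}
Let $\G$ be a lattice in $E$ and let $T\subset\G$ be finite. There are a constant $C$ and a finite set $\mathcal V$ of subspaces with the following property. Let $f(x)=\sum_{t\in T}c_te(\la t,x\ra)$, let $\xi\in E$, and let $V\subset E$ be rational. Suppose that $\cZ(f)$ contains no translate of a rational subspace of dimension greater than $\dim V$. Then $\cZ(f)$ contains at most $C$ of the sets
$$
\xi+\eta+V+\G^\vee,\qquad\eta\in E\cap\Q^n,
$$
and if it contains one of them, then $V\in\mathcal V$.
\end{lemma}

\begin{proof}
Discard the terms with $c_t=0$, and put $W=V^\perp$. Suppose that $f$ vanishes on $y+V$, where $y=\xi+\eta$. Distinct characters of $V$ are linearly independent, so the sum of the terms $c_te(\la t,y\ra)$ over each class modulo $W$ is zero. Refine these classes to a partition whose blocks give minimal vanishing subsums.

Let $H\subset\G\cap W$ be the group generated by the differences within the blocks. Then $f$ vanishes on $y+H^\perp$, and $H^\perp\supset V$. The hypothesis gives $V=H^\perp$. There are only finitely many partitions of subsets of $T$, which proves the last assertion.

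Now fix the partition. For a block $\{t_0,\dots,t_m\}$ we have
$$
\sum_{i=1}^m\Big(-\frac{c_{t_i}}{c_{t_0}}e(\la t_i-t_0,\xi\ra)\Big)\,e(\la t_i-t_0,\eta\ra)=1,
$$
with no vanishing subsum. The numbers $e(\la t_i-t_0,\eta\ra)$ are roots of unity. By Lemma \ref{ev}, the number of possible restrictions of $e(\la\cdot,\eta\ra)$ to $H$ is bounded in terms of $|T|$. The index of $H$ in $\G\cap W$ is finite and depends only on the partition. So there are boundedly many restrictions to $\G\cap W$. By \eqref{dual}, each of them determines $\eta$ modulo $V+\G^\vee$.
\end{proof}

We say that a rational subspace $W$ \emph{saturates level $k$} if, for every value $A$ of $A_k$ and every $a\in A$, the set $(A-a)\cap W$ is a complete residue system of $(\G_k\cap W)/(\G_{k-1}\cap W)$. The next proposition shows that a periodic zero forces saturation at all late levels. It does not use recurrence.

\begin{pro}\label{chain}
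Let $\rho<\infty$, and let $\mathcal P$ be a set of pairs $(k,P)$, with $P\in GL(E)$ and with $k$ unbounded, such that
$$
P\G_k=\G_0\qquad\text{and}\qquad\sum_{j>k}\|PA_j\|\le\rho.
$$
Suppose that $\cZ_0\ne\emptyset$. Then there are an integer $k_0$, a rational subspace $W\ne\{0\}$, and sets $C_{k_0}\supset C_{k_0+1}\supset\cdots$ with the following properties.

(i) Each $C_k$ is a coset of $W^\perp+\G_k^\vee$ contained in $\cZ_k$.

(ii) For $k>k_0$, the subspace $W$ saturates level $k$, and $\la y,b\ra\in\Z$ whenever $y\in C_k$, $A$ is a value of $A_k$, and $b\in(A-A)\cap W$.

(iii) The set $\{PW:(k,P)\in\mathcal P,\ k\ge k_0\}$ is finite.
\end{pro}

\begin{proof}
Choose a rational subspace $V$ of the largest dimension such that $\xi+V\subset\cZ_j$ for some $\xi$ and some $j\ge0$. Since $0\notin\cZ_j$, the subspace $W=V^\perp$ is nonzero. For $k\ge j$, let $\mathcal C_k$ be the finite collection of cosets of $V+\G_k^\vee$ that lie in $(\xi+V+\G_j^\vee)\cap\cZ_k$.

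Firstly, we show that $|\mathcal C_k|$ is non-decreasing. Let $C\in\mathcal C_{k-1}$, and let $C'\subset C$ be a coset of $V+\G_k^\vee$ on which $u_k$ is not identically zero. Such a coset exists by \eqref{qmf}. As $u_k$ is analytic and $\G_k^\vee$-periodic, it is nonzero on a dense subset of $C'$. Since $u_kF_k=F_{k-1}=0$ on $C$, we get $F_k=0$ on $C'$. Thus every such $C'$ belongs to $\mathcal C_k$, and $|\mathcal C_k|\ge|\mathcal C_{k-1}|\ge1$.

Secondly, we show that $|\mathcal C_k|$ is bounded. Fix a Schwartz function $\phi>0$ on $E$ with compactly supported Fourier transform, for example $|\hat g|^2*|\hat g|^2$ with $0\ne g\in C_c^\infty(E)$. For $(k,P)\in\mathcal P$ with $k\ge j$, put
$$
f(x)=\sum_{\gamma\in\G_0^\vee}F_k\big(P^*(x+\gamma)\big)\,\phi(x+\gamma).
$$
The function $F_k\circ P^*$ is the Fourier transform of a measure in the ball of radius $2\rho$. By Poisson summation, $f$ is a trigonometric polynomial with frequencies in a finite set $T\subset\G_0$ that does not depend on $(k,P)$. Since $P^*\G_0^\vee=\G_k^\vee$, we have $\cZ(f)=(P^*)^{-1}\cZ_k$. Apply Lemma \ref{count} to the point $(P^*)^{-1}\xi$ and the subspace $(P^*)^{-1}V=(PW)^\perp$. This proves (iii), and it bounds $|\mathcal C_k|$ for arbitrarily large $k$.

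Consequently $|\mathcal C_k|$ is constant from some $k_0\ge j$ on. For $k>k_0$, each member of $\mathcal C_{k-1}$ then contains exactly one member of $\mathcal C_k$. We obtain sets $C_k$ as in (i), and the first step shows that
\begin{equation}\label{only}
u_k=0\quad\text{on }C_{k-1}\setminus C_k,\qquad k>k_0.
\end{equation}

Finally, we prove (ii). Fix $k>k_0$ and a value $A$ of $A_k$. For $y\in C_k$, define $g_y$ on the finite group $\G_k/\G_{k-1}$ by $g_y(a+\G_{k-1})=e(\la y,a\ra)$ for $a\in A$, and by zero on the other classes. Its Fourier transform at $\eta\in\G_{k-1}^\vee$ is $|A|\,m_A(y+\eta)$. By \eqref{only} this vanishes unless $\eta\in V+\G_k^\vee$, in which case $\la\eta,\G_k\cap W\ra\subset\Z$. Hence $g_y$ is invariant under translation by $\G_k\cap W$.

So, given $a\in A$ and $w\in\G_k\cap W$, there is a unique $a'\in A$ with $a'\equiv a+w\pmod{\G_{k-1}}$. It satisfies $\la y,a'-a\ra\in\Z$ for all $y\in C_k$. Since $C_k+V=C_k$, this forces $a'-a\in W$. Thus $W$ saturates level $k$. Every $b\in(A-a)\cap W$ arises as $a'-a$ on taking $w=b$, and the proof is complete.
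\end{proof}

\section{\bf The spectrality of recurrent convolutions}

In this section, we prove that every recurrent tower has a spectrum.

\begin{de}
Let $r\ge1$. An $r$-return of a tower is a pair $(k,P)$, with $k\ge r$ and $P\in GL(E)$, such that

(a) $P\G_{k+j}=\G_j$ for $0\le j\le r$;

(b) $PA_{k+j}$ has the same law as $A_j$ for $1\le j\le r$;

(c) $\sum_{j\ge1}\|PA_{k+j}\|<\Sigma+1/r$.

The tower is recurrent if it has an $r$-return for every $r$.
\end{de}

An $(r+1)$-return is also an $r$-return. By (b) and (c), every $r$-return satisfies
\begin{equation}\label{eps}
\sum_{j>r}\|PA_{k+j}\|<\varepsilon_r:=\frac1r+\sum_{j>r}\|A_j\|,
\end{equation}
and $\varepsilon_r\to0$. We record two consequences.

\emph{Composition.} Let $(k,P)$ be an $r$-return. If $r'$ is large enough and $(k',P')$ is any $r'$-return, then $(k+k',PP')$ is an $r$-return. Indeed, (a) and (b) hold once $r'\ge k+r$, and (c) follows from
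$$
\sum_{j\ge1}\|PP'A_{k'+k+j}\|\le\sum_{j\ge1}\|PA_{k+j}\|+\|P\|\varepsilon_{r'}.
$$

\emph{Inheritance.} Let $(\G_k',A_k')$ be a second tower. Suppose that an $r'$-return $(k,P)$ of the first tower induces a map $Q$ which satisfies (a) up to $r$ and (b) up to $r'\ge r$ for the second tower. Suppose also that $\|QA_j'\|\le2\|PA_j\|$ for all $j$. If $2\varepsilon_{r'}<1/r$, then $(k,Q)$ is an $r$-return of the second tower, by \eqref{eps}.

\begin{lemma}\label{base}
A recurrent tower with $\cZ_0=\emptyset$ has a spectrum in $\G_0^\vee$.
\end{lemma}

\begin{proof}
By compactness of $E/\G_0^\vee$, there are $c,R>0$ such that every coset of $\G_0^\vee$ contains a point $\xi$ with $|\xi|\le R$ and $F_0(\xi)\ge2c$. For an $r$-return $(k,P)$, the products $F_k(P^*\xi)$ and $F_0(\xi)$ have the same first $r$ factors. As in \eqref{near1}, the remaining part of each product lies in $[1-4\pi R\varepsilon_r,1]$. Hence $F_k(P^*\xi)\ge c$ if $r$ is large. Since $P^*\G_0^\vee=\G_k^\vee$, Lemma \ref{crit}(ii) applies.
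\end{proof}

Let $G_{i,j}$ be the group generated by the sets $A-A$, where $A$ runs over the values of $A_{i+1},\dots,A_j$. Put $G=\bigcup_jG_{0,j}$. We call the tower \emph{reduced} if $\G_0\subset G$. In that case $\G_0\subset G_{0,s}$ for some $s$, and so
\begin{equation}\label{gen}
\G_k\subset G_{k,k+s}\quad\text{for every $s$-return }(k,P).
\end{equation}

From now on, $d_k$ denotes a uniformly chosen point of $A_k$, the pairs $(A_k,d_k)$ being independent.

\begin{lemma}\label{reduce}
Given a complete recurrent tower, put $E'=\operatorname{span}G$, $\G_k'=\G_k\cap G$ and $A_k'=A_k-d_k$. Then $(\G_k',A_k')$ is a complete, reduced and recurrent tower in $E'$. Each of its spectra is a spectrum of the original tower.
\end{lemma}

\begin{proof}
Every element of $G$ has a positive integer multiple in $\G_k$, so $\G_k'$ is a lattice in $E'$. A value of $A_k'$ lies in $G$ and is a complete residue system of $\G_k/\G_{k-1}$. It is therefore a complete residue system both of $\G_k'/\G_{k-1}'$ and of $(\G_k\cap E')/(\G_{k-1}\cap E')$. Thus the new tower is complete, and the index $[\G_k\cap E':\G_k']$ does not depend on $k$. The group $G$ is unchanged, so the new tower is reduced.

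Given $r$, take $r'\ge r$ so large that $\G_r'\subset G_{0,r'}$ and $2\varepsilon_{r'}<1/r$. Let $(k,P)$ be an $r'$-return. Then $PG\supset\G_r'$. It follows that $PE'=E'$ and that
$$
P\G_{k+j}'=\G_j\cap PG\supset\G_j',\qquad0\le j\le r.
$$
Both lattices have the same index in $\G_j\cap E'$, so they are equal. By inheritance, $(k,P|_{E'})$ is an $r$-return of the new tower.

The last assertion holds because translating the digit sets only multiplies each $e_\lambda$ by a unimodular constant.
\end{proof}

\begin{pro}\label{sub}
Consider a recurrent tower which is reduced or is not complete. If $\cZ_0\ne\emptyset$, then there is a rational subspace $U$, with $\{0\}\ne U\ne E$, such that

(i) $U$ saturates every level $k\ge1$;

(ii) for every $r$ there is an $r$-return $(k,P)$ with $PU=U$.
\end{pro}

\begin{proof}
Apply Proposition \ref{chain}, with $\mathcal P$ the set of $1$-returns, to obtain $k_0$, $W$ and $C_k$.

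We claim that $W\ne E$. Otherwise the values of $A_k$ are complete residue systems for all $k>k_0$, and hence, by recurrence, for all $k$. So the tower is complete, and by hypothesis it is reduced. Take an $s$-return as in \eqref{gen} with $k\ge k_0$, and take $y\in C_{k+s}$. Then $y$ lies in each of $C_k,\dots,C_{k+s}$. Proposition \ref{chain}(ii) gives $\la y,G_{k,k+s}\ra\subset\Z$, so $y\in\G_k^\vee$. But then $0\in C_k\subset\cZ_k$, a contradiction.

Let $\mathcal W$ be the finite set in Proposition \ref{chain}(iii). For subspaces $U,U'$, write $U\to U'$ if for every $r$ there is an $r$-return $(k,P)$ with $PU=U'$. This relation is transitive by composition. By the pigeonhole principle, $\mathcal W'=\{U:W\to U\}$ is a nonempty subset of $\mathcal W$.

Let $U\in\mathcal W'$, and let $(k,P)$ be any $1$-return. Compose it with an $r'$-return $(k',P')$ such that $P'W=U$, where $r'\ge k_0$ is large. This gives $PU=PP'W\in\mathcal W$. By the pigeonhole principle again, $U\to U'$ for some $U'$, and $U'\in\mathcal W'$ by transitivity. Since $\mathcal W'$ is finite, it contains a cycle. So some $U$ satisfies $W\to U$ and $U\to U$.

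This $U$ satisfies (ii) and has the same dimension as $W$. Given $j\ge1$, take an $r$-return $(k,P)$ with $r\ge\max(j,k_0)$ and $PW=U$. Since $W$ saturates level $k+j$, the subspace $U$ saturates level $j$.
\end{proof}

\begin{thm}\label{towers}
Every recurrent tower has a spectrum contained in a discrete subgroup of $\Q^n$. If the tower is complete, the spectrum can be taken to be such a subgroup.
\end{thm}

\begin{proof}
We use induction on $\dim E$, the case $E=\{0\}$ being trivial. By Lemma \ref{reduce}, we may assume that the tower is reduced if it is complete.

\smallskip
Case I: $\cZ_0=\emptyset$. Lemma \ref{base} gives a spectrum $\Lambda\subset\G_0^\vee$. Suppose that the tower is complete, and let $0\ne\gamma\in\G_0^\vee$. If $\gamma$ belonged to every $\G_k^\vee$, then it would be orthogonal to all values of $A_k$ for large $k$, because $\|A_k\|\to0$. This contradicts \eqref{gen}. So $\gamma\in\G_{k-1}^\vee\setminus\G_k^\vee$ for some $k$, and then $u_k(\gamma)=0$. Hence $\{e_\gamma\}_{\gamma\in\G_0^\vee}$ is orthonormal, which forces $\Lambda=\G_0^\vee$.

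\smallskip
Case II: $\cZ_0\ne\emptyset$. Let $U$ be given by Proposition \ref{sub}, and let $\pi$ be the orthogonal projection onto $V=U^\perp$. Put $b_k=[\G_k\cap U:\G_{k-1}\cap U]$. We form two towers of smaller dimension.

The \emph{fiber tower} in $U$ has lattices $\G_k\cap U$ and independent random sets
$$
B_k=(A_k-d_k)\cap U.
$$
By saturation it is a complete tower. For a return $(k,P)$ with $PU=U$, the map $P|_U$ satisfies (a) and (b) for this tower, and $\|PB_j\|\le2\|PA_j\|$. So it is recurrent by inheritance.

The \emph{quotient tower} in $V$ has lattices $\pi\G_k$ and random sets $\pi A_k$. We must find a common spectrum at each level. For a value $A$ of $A_k$, all fibers of $\pi|_A$ have $b_k$ points. Therefore $|\pi A|=|L_k|/b_k$, and $m_{\pi A}=m_A$ on $V$. Each element of $L_k$ defines a character of $(\G_k\cap U)/(\G_{k-1}\cap U)$, so at least $|L_k|/b_k$ of them define the same character. By \eqref{dual}, the differences of these elements lie in
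$$
\G_{k-1}^\vee\cap(V+\G_k^\vee)=(\G_{k-1}^\vee\cap V)+\G_k^\vee.
$$
Subtract one of the elements from all of them, and then change them modulo $\G_k^\vee$. We obtain at least $|L_k|/b_k$ points of $\G_{k-1}^\vee\cap V=(\pi\G_{k-1})^\vee$ whose nonzero differences are zeros of every $m_{\pi A}$. They form the required spectrum.

If $PU=U$, then $Q=\pi P|_V$ satisfies $Q\pi=\pi P$. So the quotient tower is recurrent by inheritance. It is complete if the original tower is, since $[\pi\G_k:\pi\G_{k-1}]=[\G_k:\G_{k-1}]/b_k$.

By induction, the quotient and fiber towers have spectra $\Lambda_1\subset V$ and $\Lambda_2\subset U$ of the stated kind. We show that $\Lambda_1+\Lambda_2$ is a spectrum, by the usual argument for skew products (cf. \cite{DJ,DHL}).

The map $\Pi:\Omega_{\mathbf A}\to\prod_k\pi A_k$ induced by $\pi$ preserves measure. Its fiber through $\mathbf d$ is $\prod_k(d_k+B_k)$, and the conditional measure there is the uniform product measure. By Fubini's theorem, almost every $\mathbf A$ has the following two properties. The functions $e_\gamma$, $\gamma\in\Lambda_2$, are an orthonormal basis on almost every fiber. The functions $e_\lambda$, $\lambda\in\Lambda_1$, are an orthonormal basis of the $\Pi$-measurable functions in $L^2(\Omega_{\mathbf A})$.

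Fix such an $\mathbf A$, and let $E_\Pi$ be the conditional expectation given $\Pi$. Conditioning on $\Pi$ shows that the functions $e_{\lambda+\gamma}$ are orthonormal. For $\psi\in L^2(\Omega_{\mathbf A})$,
$$
\sum_{\gamma\in\Lambda_2}\sum_{\lambda\in\Lambda_1}|\la\psi,e_{\lambda+\gamma}\ra|^2=\sum_{\gamma\in\Lambda_2}\|E_\Pi(\psi\overline{e_\gamma})\|^2=\|\psi\|^2.
$$
So $\Lambda_1+\Lambda_2$ is a spectrum. A sum of discrete subgroups of $V$ and $U$ is discrete, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k$ is as in Definition \ref{rec}, then $P_kP_{k+j}^{-1}=P_j^{-1}$ for $j\le r$. So $(k,P_k)$ is an $r$-return of the tower \eqref{tower}, and (i) follows from Theorem \ref{towers}.

In (ii) the tower is complete, and $\bigcap_kP_k^*\Z^n=\{0\}$. Hence $\hat\mu$ vanishes on $\Z^n\setminus\{0\}$. The $\Z^n$-periodization of $\mu$ is therefore Lebesgue measure, and $\mu$ has a density $f$.

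By Theorem \ref{towers}, some discrete subgroup $\Lambda$ is a spectrum. Let $H$ be as in Lemma \ref{inj}. A set of positive Lebesgue measure meets each coset of $H$ at most once, so $H$ contains no line. Thus $H$ is a lattice and $\Lambda=H^\vee$. By orthogonality, $\sum_{t\in H}f(x+t)$ is almost everywhere a positive constant. By Lemma \ref{inj}, only one term is nonzero. Hence $\mu$ is the normalized Lebesgue measure on $\{f>0\}$, and this set tiles by $H$.

It remains to show that $f>0$ almost everywhere on $\operatorname{supp}\mu$. Let $B$ be the closed ball of radius $2(\rho_0+1)$ about $0$. If $\rho_k\le\rho_0+1$ and $x\in\operatorname{supp}\mu$, then $\mu(x+P_k^{-1}B)\ge|\det P_k|^{-1}$. That is, the mean of $f$ over $x+P_k^{-1}B$ is at least $1/\operatorname{vol}(B)$. There are infinitely many such $k$, and these means converge to $f$ in $L^1$. So $f\ge1/\operatorname{vol}(B)$ almost everywhere on the support.
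\end{proof}

\begin{proof}[Proof of Corollary \ref{stat}]
There are countably many events of the following form: the first $r$ pairs take prescribed values, and $i/r\le\rho_0<(i+1)/r$, where $i\ge0$ is an integer. By Poincar\'e's recurrence theorem, almost every sequence returns infinitely often under the shift to each of these events that contains it. Such a sequence is recurrent, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
Take $\G_k=M^{-k}\Z^n$, $A_k=M^{-k}D(\omega_k)$ and $L_k=(M^*)^{k-1}S$. This is a tower, and $(r,M^r)$ is an $r$-return. Apply Theorem \ref{towers}.
\end{proof}

\section{\bf The integer spectra of arbitrary convolutions}

In this section, we drop recurrence and work with the tower \eqref{tower}. To prove Theorem \ref{pack}, we verify Lemma \ref{crit}(i) by averaging over all translates of a finite spectrum. No pointwise lower bound on the tails is needed.

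\begin{proof}[Proof of Theorem \ref{pack}]
``(i)$\Rightarrow$(ii)'' This follows from Lemma \ref{inj}.

``(ii)$\Rightarrow$(i)'' The hypotheses pass to shifted sequences, so it suffices to treat $\nu_0=\mu$. Choose $\rho$ such that $K=\{k:\rho_k\le\rho\}$ is infinite, and put $c=\frac12(2\rho+1)^{-n}$. We verify Lemma \ref{crit}(i) with this $c$. Shifting the sequence amounts to the change of variables $P_j$ and does not affect $c$. So we may take $j=0$. Fix $\xi\in\R^n$, and let $k\in K$.

Put $N_k=|D_1|\cdots|D_k|$ and $J_k=|\det P_k|$. Let $\kappa_k$ be the normalized Lebesgue measure on $P_k^{-1}[0,1)^n$, and let $f_k$ be the density of $\mu*\kappa_k$. Since $\sum_{\gamma\in\G_k^\vee}|\hat\kappa_k(x+\gamma)|^2=1$, the number
$$
g_k(x)=\sum_{\gamma\in\G_k^\vee}|\hat f_k(x+\gamma)|^2
$$
is a weighted mean of $F_0=|\hat\mu|^2$ over $x+\G_k^\vee$. Hence this coset contains a point where $F_0\ge g_k(x)$. It is therefore enough to find a $(0,k)$-spectrum $L$ with $\sum_{\ell\in L}g_k(\xi+\ell)\ge c$.

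Take any $(0,k)$-spectrum, and translate it by representatives of the $J_k$ classes of $\Z^n/\G_k^\vee$. The mean of $\sum_{\ell\in L}g_k(\xi+\ell)$ over these translates is
\begin{equation}\label{mean}
\frac{N_k}{J_k}\sum_{m\in\Z^n}|\hat f_k(\xi+m)|^2=\frac{N_k}{J_k}\sum_{t\in\Z^n}e(\la t,\xi\ra)\int f_k(x+t)f_k(x)\,dx.
\end{equation}
Here we used Parseval's identity for the periodization of $f_k(x)e(\la x,\xi\ra)$.

Let $h_k$ be the density of $\kappa_k*\delta_{A_{k+1}}*\delta_{A_{k+2}}*\cdots$. The set $A_1+\dots+A_k$ consists of $N_k$ distinct points of $\G_k$, and
$$
f_k=\frac1{N_k}\sum_{a\in A_1+\dots+A_k}h_k(\cdot-a),\qquad\sum_{a\in\G_k}h_k(\cdot-a)=J_k.
$$
In particular $f_k\le J_k/N_k$. The support of $h_k$ has volume at most $(2\rho+1)^n/J_k$. By the Cauchy--Schwarz inequality,
$$
\frac{N_k}{J_k}\int f_k^2\ge\frac1{J_k}\int h_k^2\ge2c.
$$
So the term $t=0$ in \eqref{mean} is at least $2c$.

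Let $t\ne0$, and let $0\le\varphi\le1$ be continuous. The corresponding term has absolute value at most
$$
\int\min\{f_k(x),f_k(x+t)\}\,dx\le\int\varphi(x)f_k(x)\,dx+\int(1-\varphi(x))f_k(x+t)\,dx.
$$
As $\|P_k^{-1}\|\to0$, the right side tends to $\int\varphi\,d\mu+\int(1-\varphi)\,d\mu(\cdot+t)$. By (ii), a suitable $\varphi$ makes this as small as we wish. So each term with $t\ne0$ tends to zero. Only a fixed finite set of $t$ contributes, because the supports of the $f_k$ are uniformly bounded. Hence \eqref{mean} is at least $c$ for all large $k\in K$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
We first show that $\cZ_0=\emptyset$ for every sequence in $\mathcal F$. If not, apply Proposition \ref{chain} to the pairs $(k,P_k)$. For $k>k_0$, saturation shows that $b_k=[\G_k\cap W:\G_{k-1}\cap W]$ divides the prime $|D_k|$.

If $b_k=|D_k|$, then $A_k$ lies in one coset of $W$. This gives $W=\R^n$ and $|D_k|=|\det M_k|$, which is excluded. So $b_k=1$, and $\G_k\cap W=\G_{k_0}\cap W$ for all $k\ge k_0$. On the other hand, the finitely many subspaces $P_kW$ contain nonzero integer vectors $w_k$ of bounded length. The vectors $P_k^{-1}w_k$ are nonzero, lie in $\G_{k_0}$, and tend to zero. This is impossible.

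Let $\mu_\omega$ be the measure generated by $\omega\in\mathcal F^{\mathbb N}$. The function $\hat\mu_\omega(\xi)$ is continuous in $(\omega,\xi)$. So $\sup_{m\in\Z^n}|\hat\mu_\omega(\xi+m)|^2$ is positive and lower semicontinuous on the compact space $\mathcal F^{\mathbb N}\times[0,1]^n$, and it has a positive lower bound. Every tail is one of the measures $\mu_\omega$, so Lemma \ref{crit}(ii) applies.
\end{proof}

We end with two examples. The first, modeled on the quasi-product examples in \cite{LgW,DHL}, shows that one cannot take $q=1$ in Theorem \ref{main}, even when the digits generate $\Z^n$.

\begin{ex}\label{ex1}
Let $M=\operatorname{diag}(4,2)$ and $D(i)=\{(0,0)^t,(0,3)^t,(1,i)^t,(1,i+3)^t\}$, $i=0,1$. Both pairs $(M,D(i))$ are admissible. For every sequence of them, the periodic zero set of each tail, and of each weak limit of tails, contains the line $\R\times\{\frac13\}$. In particular, no tail has a spectrum in $\Z^2$.
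\end{ex}

\begin{proof}
We have $m_{D(i)}(x,y)=\frac14(1+e(3y))(1+e(x+iy))$, where $i$ is the index. So $S=\{0,2\}\times\{0,1\}$ gives a Hadamard triple. Every $\hat\nu_k(x,y)$ contains the factor $\prod_{j\ge1}\frac12(1+e(3y/2^j))$. This is the Fourier transform of the uniform measure on $[0,3]$, and it vanishes for $y\in\frac13+\Z$.
\end{proof}

The second example is adapted from a well-known one-dimensional example (see \cite{AFL}). It shows that recurrence cannot be weakened to the requirement that each pair occurs infinitely often.

\begin{ex}\label{ex2}
Let $M_k=\begin{bmatrix}0&2\\1&0\end{bmatrix}$ for all $k$. Let $D_k=\{(0,0)^t,(3,0)^t\}$ for odd $k\ge3$, and $D_k=\{(0,0)^t,(1,0)^t\}$ for all other $k$. Then every pair is admissible, but $\mu$ is not spectral.
\end{ex}

\begin{proof}
The set $S=\{(0,0)^t,(0,1)^t\}$ gives a Hadamard triple for both digit sets. We have $P_{2j}^{-1}(1,0)^t=(2^{-j},0)^t$ and $P_{2j-1}^{-1}(1,0)^t=(0,2^{-j})^t$. So the two coordinates are independent under $\mu$. The first is uniform on $[0,1]$. The law of the second is the convolution of $\delta_{\{0,1/2\}}$ with the uniform measure on $[0,\frac32]$, and its density takes both of the values $\frac13$ and $\frac23$ on intervals. By a theorem of Dutkay and Lai \cite{DLu}, the density of an absolutely continuous spectral measure is a constant multiple of an indicator function. Hence $\mu$ is not spectral.
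\end{proof}

\end{document}
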